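\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\KK}{\mathcal K}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\one}{\mathbf 1}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\tr}{trace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A contour integral approach to the two-variable Ruelle and Selberg zeta
functions of the Farey map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bonanno and Isola which expresses the
two-variable zeta functions $Z(q,z)$ and $\zeta(q,z)$ through Fredholm
determinants and continues them to $z\in\C\setminus[1,\infty)$. The index of the
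inverse branches of the Gauss map is allowed to be complex, and the transfer
operator becomes a single contour integral on a fixed disc algebra. No auxiliary
transform spaces or special function estimates are needed, and the continuation
holds for every complex $q$. For $z=1$, a telescoping sum and a monotonicity
argument show that the pole of $Z(q,1)$ at $q=\frac12$ is exactly simple.
\end{abstract}

\section{Introduction}

Mayer \cite{Ma1,Ma3} showed that the Selberg zeta function of $PSL(2,\Z)$ is a
product of two Fredholm determinants built from the transfer operator of the
Gauss map. That map is induced from the Farey map, and recording the inducing
time by a variable $z$ leads to operators $\QQ_{q,z}$ and to zeta functions
$Z(q,z)$ and $\zeta(q,z)$. The main theorem of Bonanno and Isola
\cite[Theorem 4.6]{BI} writes these functions in terms of
$\det(1\pm\QQ_{q,z})$ for $\Re(q)>0$ and $z\notin[1,\infty)$, and describes
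$Z(q,1)$ for $\Re(q)>0$. The purpose of this paper is to prove that theorem by
simpler means. It appears below as Theorem \ref{main}.

The difficulty is that the power series defining $\QQ_{q,z}$ has radius of
convergence one. The known proofs go beyond the unit disc by changing function
space, so that the parabolic branch becomes multiplication by $e^{-t}$. Rugh
\cite{Rugh} does this for general analytic intermittent maps, using Fatou
coordinates and Banach spaces of Laplace transforms. For the Farey map his
hypothesis is $\Re(q)>\frac12$. Isola \cite{Is} and Bonanno and Isola \cite{BI}
use a Borel-type transform and an integral operator with Bessel kernel. To return
to Mayer's space, \cite{BI} needs weighted norms of Laguerre polynomials with
complex parameter, estimated through a ${}_3F_2$ series, together with a trace
class theorem from \cite{BGI}.

Here we stay in Mayer's space. In Section \ref{branches} we note that the maps
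$x\mapsto1/(x+w)$, with $w$ complex and $\Re(w)\ge1$, all send his disc into one
smaller disc. In Section \ref{induced} we sum over the integer values of $w$ by
residues. The resulting formula (\ref{contour}) gives at once the continuation in
$z$, nuclearity, and joint analyticity, for all $q\in\C$. The summation device is
Lindel\"of's \cite{Lin} (see \cite{FGS} for a modern account), and related ideas
have been used for intermittent maps. Artuso, Cvitanovi\'c and Tanner \cite{ACT}
continue scalar cycle sums by contour deformation. Wormell \cite{Wo} interpolates
parabolic branches by Abel functions for numerical purposes. Bonanno and
Castorrini \cite{BC} continue induced operators on $C^k$ when the potential is
negative at the neutral point, a condition which fails for the weights considered
here.

In Section \ref{zeta} we identify the determinants with the zeta functions. The
trace computation and the count of periodic orbits are the usual ones
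\cite{Rue,Ma1,PS,Is}, and we include them in full. We then turn to the pole of
$Z(q,1)$ at $q=\frac12$. Its order is classically known from Selberg's theory, but
it does not follow from the pole of the operator alone, which allows order zero,
one or two. We determine it directly, adapting Wirsing's idea \cite{Wi} that the
Gauss operator has a definite sign on derivatives.

Apart from elementary complex analysis and continued fractions, the only result
we quote is Grothendieck's Fredholm theory. References to \cite{BI} follow the
arXiv text, where the exponent of $z$ in the definition of $Z(q,z)$ needs a
correction. Remark \ref{weight} explains this and also treats the uncorrected
definition.

\section{Operators for the inverse branches}\label{branches}

The Farey map $F:[0,1]\to[0,1]$ has inverse branches
$$
\phi_0(x)=\frac{x}{x+1},\qquad \phi_1(x)=\frac1{x+1},
$$
and the Gauss map $G(x)=\{1/x\}$ has inverse branches
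$\psi_n(x)=\phi_0^{n-1}\circ\phi_1(x)=1/(x+n)$, $n\in\N=\{1,2,\dots\}$. We write
$\xi=\Re(q)$, and all powers are principal.

Fix $1<\rho<r<\frac32$, and let $D$ and $D'$ be the open discs with centre $1$ and
radii $r$ and $\rho$. Let $X=A_\infty(D)$ and $Y=A_\infty(D')$ be the spaces of
holomorphic functions which are continuous up to the boundary, with the supremum
norm. Thus $X$ is the space used in \cite{BI}. Let $\KK$ be the Banach space of
bounded operators $Y\to X$. By restriction $X\subset Y$, so elements of $\KK$ act
on $X$ and $\KK$ is a Banach algebra.

Put $e_k(x)=(x-1)^k$ and let $\ell_k(g)$ be the $k$-th Taylor coefficient of $g$
at $1$. For $K\in\KK$ and $g\in X$, Cauchy's estimates give
$$
Kg=\sum_{k\ge0}\ell_k(g)\,Ke_k,\qquad
\|\ell_k\|_{X^*}\|Ke_k\|_X\le(\rho/r)^k\,\|K\|_\KK .
$$
So $K$ is nuclear of order zero on $X$, with nuclear norm at most a constant times
$\|K\|_\KK$, and $\tr K=\sum_k\ell_k(Ke_k)$ is continuous on $\KK$. Fredholm theory
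\cite{Gr} therefore gives the following facts.
\begin{itemize}
\item[(F1)] $K\mapsto\det(1-K)$ is holomorphic on $\KK$, and
$\det(1-tK)=\exp(-\sum_{m\ge1}t^m\tr(K^m)/m)$ for small $t$. By the identity
theorem and continuity, this also holds at $t=1$ if the series converges
absolutely there.
\item[(F2)] The determinant is multiplicative on $1+\KK$, and
$\det(1+K)=1+\tr K$ if $K$ has rank one.
\item[(F3)] $\det(1-K)=0$ if and only if $1-K$ is not injective on $X$.
\end{itemize}

For $q\in\C$ and $\Re(w)\ge1$ define
$$
(T_{q,w}\,g)(x):=\frac1{(x+w)^{2q}}\ g\Big(\frac1{x+w}\Big).
$$

\begin{lemma}\label{basic}
The operators $T_{q,w}$ belong to $\KK$ and depend holomorphically on $(q,w)$ near
every point with $\Re(w)\ge1$. Moreover, locally uniformly in $q$,
\begin{equation}\label{bound}
\|T_{q,w}\|_\KK=O(|w|^{-2\xi}),\qquad \Re(w)\ge1 .
\end{equation}
\end{lemma}

\begin{proof}
If $\Re(w)\ge r-\frac12$ and $x\in\overline D$, then $\Re(x+w)\ge\frac12$, that is
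\begin{equation}\label{inside}
\Big|\frac1{x+w}-1\Big|\le1<\rho .
\end{equation}
Hence the expansion
$T_{q,w}\,g=\sum_k\ell_k(g)(x+w)^{-2q}(\frac1{x+w}-1)^k$ converges in $\KK$,
locally uniformly in $(q,w)$, which gives holomorphy. For $\Re(w)\ge1$ we have
$\frac16\le|x+w|/|w|\le\frac72$ and $|\arg(x+w)|<\frac\pi2$, which gives
(\ref{bound}).
\end{proof}

\section{Continuation of the induced operators}\label{induced}

The induced operators are
\begin{equation}\label{series}
\QQ_{q,z}:=\sum_{n\ge1}z^n\,T_{q,n}.
\end{equation}
By (\ref{bound}) the series converges absolutely and locally uniformly in $\KK$
for $q\in\C$, $|z|<1$, and also for $\xi>\frac12$, $z=1$.

\begin{theorem}\label{cont}
The map $(q,z)\mapsto\QQ_{q,z}\in\KK$ extends holomorphically to
$\C\times(\C\setminus[1,\infty))$. For $z\notin[0,\infty)$ the extension is
\begin{equation}\label{contour}
\QQ_{q,z}=z\,T_{q,1}+\frac12\int_{-\infty}^{\infty}
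\frac{(-z)^{\frac32+it}}{\cosh\pi t}\ T_{q,\frac32+it}\ dt .
\end{equation}
\end{theorem}

\begin{proof}
For $z\notin[0,\infty)$ and integers $N\ge2$ set
$$
I_N:=-\frac1{2\pi i}\int_{N-\frac12-i\infty}^{N-\frac12+i\infty}
\frac{\pi\,(-z)^w}{\sin\pi w}\ T_{q,w}\,dw ,
$$
so that the right side of (\ref{contour}) is $zT_{q,1}+I_2$. Write $t$ for the
imaginary part of $w$. Then $|(-z)^w|\le|z|^{\Re(w)}e^{|t|\,|\arg(-z)|}$ with
$|\arg(-z)|<\pi$. Also $|\sin\pi w|\ge\sinh\pi|t|$ everywhere, and
$|\sin\pi w|=\cosh\pi t$ on the lines of integration. By (\ref{bound}), the
integrand decays exponentially in vertical strips, locally uniformly in $(q,z)$.
So $I_N$ is holomorphic on $\C\times(\C\setminus[0,\infty))$, and the residue at
$w=N$ gives
$$
I_N-I_{N+1}=z^N\,T_{q,N}.
$$
For $-1<z<0$ we have $\|I_N\|_\KK=O(|z|^NN^{2|\xi|})\to0$, hence
$I_2=\sum_{n\ge2}z^nT_{q,n}$. By the identity theorem, (\ref{series}) and
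(\ref{contour}) agree on $\{|z|<1\}\setminus[0,1)$. Together they define the
extension.
\end{proof}

\begin{remark}
These are the operators of \cite{BI}. There one takes $\xi>0$ and writes
$g(x)=x^{-2q}\int_0^\infty e^{-t/x}\varphi(t)t^{2q-1}dt$ on
$|x-\frac12|<\frac12$, with $\varphi\in L^1(t^{2\xi-1}e^{-t}dt)$. The image of $g$
is defined to be
$$
z\int_0^\infty\frac{e^{-t(x+1)}}{1-ze^{-t}}\ \varphi(t)\,t^{2q-1}\,dt .
$$
Expanding the geometric series gives (\ref{series}) for $|z|<1$. Both definitions
are holomorphic in $z\notin[1,\infty)$, so they agree there. The same expansion
applies for $z=1$ and $\xi>\frac12$, where \cite{BI} takes $\varphi$ bounded near
$0$.
\end{remark}

For $z=1$ we subtract the value at the origin, as Mayer does in \cite{Ma1}. Let
$\one$ be the constant function $1$, and put $Rg:=g(0)\one$. Then $R\in\KK$ is a
projection of rank one.

\begin{proposition}\label{zone}
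Let $c_n(q):=\int_n^{n+1}t^{-2q}dt$. The series
$S_q:=\sum_{n\ge1}(T_{q,n}-c_n(q)R)$ is a holomorphic $\KK$-valued function on
$\xi>0$, and
\begin{equation}\label{split}
\QQ_{q,1}=S_q+\frac R{2q-1}
\end{equation}
for $\xi>\frac12$. Thus (\ref{split}) continues $\QQ_{q,1}$ meromorphically to
$\xi>0$.
\end{proposition}

\begin{proof}
The $n$-th term sends $g$ to
$$
(x+n)^{-2q}\Big[g\Big(\frac1{x+n}\Big)-g(0)\Big]
+\Big[(x+n)^{-2q}-c_n(q)\Big]g(0).
$$
On the disc $|u-1|\le1$ we have $|g'(u)|\le\|g\|_Y/(\rho-1)$. By the mean value
inequality both summands are $O(n^{-2\xi-1})\|g\|_Y$, uniformly on $\overline D$
and locally uniformly in $q$. Finally $\sum_nc_n(q)=1/(2q-1)$ for $\xi>\frac12$.
\end{proof}

\section{The zeta functions as determinants}\label{zeta}

For $a=(a_1,\dots,a_m)\in\N^m$ put $|a|=a_1+\dots+a_m$ and
$\psi_a=\psi_{a_1}\circ\dots\circ\psi_{a_m}$. The nonzero fixed points of $G^m$
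are the periodic continued fractions $x_a=[\overline{a_1,\dots,a_m}]$. They satisfy
$$
\psi_a(x_a)=x_a,\qquad \psi_a'(x_a)=(-1)^m\lambda_a,\qquad
\lambda_a:=|(G^m)'(x_a)|^{-1}.
$$
The two-variable Selberg and Ruelle zeta functions are defined by
\begin{align}
Z(q,z)&:=\exp\Big(-\sum_{n\ge1}\frac1n\sum_{a\in\N^{2n}}
\frac{z^{|a|}\lambda_a^q}{1-\lambda_a}\Big),\label{defZ}\\
\zeta(q,z)&:=\exp\Big(\sum_{n\ge1}\frac{z^n}n\sum_{F^n(x)=x}|(F^n)'(x)|^{-q}\Big)
\label{defzeta}
\end{align}
where the series converge absolutely, and by analytic continuation elsewhere. In
both, $z$ counts iterations of $F$.

\begin{lemma}\label{traces}
Suppose that $|z|<\frac12\,4^{-|q|}$, or that $z=1$ and $\xi>1$. Then
$\lambda_a\le\frac12$, the sum of $|z^{|a|}\lambda_a^q|$ over all $m$ and all
$a\in\N^m$ is finite, and
\begin{equation}\label{trace}
\tr(\QQ_{q,z}^m)=\sum_{a\in\N^m}\frac{z^{|a|}\lambda_a^q}{1-(-1)^m\lambda_a}.
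\end{equation}
The last formula holds whenever $|z|<1$, or $z=1$ and $\xi>\frac12$.
\end{lemma}

\begin{proof}
The points $y_i=G^{i-1}(x_a)$, with indices modulo $m$, satisfy
$y_i=1/(a_i+y_{i+1})$ and $\lambda_a=\prod_iy_i^2$. Since $y_i\ge2^{-a_i}$ and
$y_iy_{i+1}\le\frac12$, we get $4^{-|a|}\le\lambda_a\le2^{-m}$. There are $2^{n-1}$
words with $|a|=n$, so the sum is finite in the first case.

For the second case, recall that $|\psi_a'(x)|=(k+k'x)^{-2}$ with $0\le k'\le k$.
Hence $\lambda_a$ is at most four times the length of $\psi_a([0,1])$. For fixed
$m$ these intervals have disjoint interiors, so
$\sum_{a\in\N^m}\lambda_a^\xi\le4\cdot2^{-m(\xi-1)}$, which is summable in $m$.

The operator $T_{q,a_m}\cdots T_{q,a_1}$ has the form
$g\mapsto W\cdot(g\circ\psi_a)$ with $W(x_a)=\lambda_a^q$. By (\ref{inside}),
$|\psi_a-1|\le1<r$ on $\partial D$. By Rouch\'e's theorem $x_a$ is the only zero of
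$x-\psi_a(x)$ in $D$, and the trace of this operator is
$$
\sum_{k\ge0}\oint_{\partial D}\frac{W(x)(\psi_a(x)-1)^k}{(x-1)^{k+1}}\frac{dx}{2\pi i}
=\oint_{\partial D}\frac{W(x)}{x-\psi_a(x)}\frac{dx}{2\pi i}
=\frac{\lambda_a^q}{1-(-1)^m\lambda_a}.
$$
Expanding the $m$-th power of (\ref{series}) in $\KK$ gives (\ref{trace}).
\end{proof}

\begin{lemma}\label{orbits}
For $n\ge1$,
$$
\sum_{F^n(x)=x}|(F^n)'(x)|^{-q}
=1+\sum_{m=1}^n\frac nm\sum_{a\in\N^m,\ |a|=n}\lambda_a^q .
$$
\end{lemma}

\begin{proof}
A composition of $n$ maps $\phi_0,\phi_1$ has exactly one fixed point in $[0,1]$,
because $|\phi_i'|<1$ on $(0,1]$. Periodic orbits of $F$ avoid $\frac12$, so
itineraries identify the fixed points of $F^n$ with the words in $\{0,1\}^n$. The
word $0^n$ gives $x=0$ and contributes $1$. The word
$\omega(a)=0^{a_1-1}1\cdots0^{a_m-1}1$ gives $x_a$, and each of its rotations
contributes $\lambda_a^q$.

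Now mark the last letter of $\omega(a)$ and rotate by $j\in\Z/n\Z$ places. This is
a bijection from the pairs $(a,j)$ with $a\in\N^m$, $|a|=n$, to the words of length
$n$ with $m$ ones, one of them marked. So $m$ times the contribution of the words
with $m$ ones equals $n\sum_a\lambda_a^q$.
\end{proof}

We can now prove the theorem of Bonanno and Isola, without the restriction
$\Re(q)>0$ in its first part.

\begin{theorem}\label{main}
(i) On $\C\times(\C\setminus[1,\infty))$ the function $Z$ is analytic, the function
$\zeta$ is meromorphic, and
\begin{align}
Z(q,z)&=\det[(1-\QQ_{q,z})(1+\QQ_{q,z})],\label{selberg}\\
\zeta(q,z)&=(1-z)^{-1}\,\frac{\det(1+\QQ_{q+1,z})}{\det(1-\QQ_{q,z})}.
\label{ruelle}
\end{align}
Their product
$$
\zeta(q,z)Z(q,z)=(1-z)^{-1}\det(1+\QQ_{q+1,z})\det(1+\QQ_{q,z})
$$
is analytic on the same domain.

\noindent(ii) The function $Z(q,1)$ is analytic and satisfies (\ref{selberg}) for
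$\Re(q)>\frac12$. It extends meromorphically to $\Re(q)>0$, where its only
singularity is a simple pole at $q=\frac12$.
\end{theorem}

\begin{proof}
Under either hypothesis of Lemma \ref{traces} all the series below converge
absolutely. By (F1),
$$
\det(1-\QQ_{q,z})\det(1+\QQ_{q,z})
=\exp\Big(-\sum_{n\ge1}\frac1n\tr(\QQ_{q,z}^{2n})\Big)=Z(q,z).
$$
For $|z|<\frac12\,4^{-|q|}$, formula (\ref{trace}) gives
$$
\tr(\QQ_{q,z}^m)-(-1)^m\tr(\QQ_{q+1,z}^m)=\sum_{a\in\N^m}z^{|a|}\lambda_a^q ,
$$
and so, by (F1) and Lemma \ref{orbits},
$$
\frac{\det(1+\QQ_{q+1,z})}{\det(1-\QQ_{q,z})}
=\exp\Big(\sum_{m\ge1}\frac1m\sum_{a\in\N^m}z^{|a|}\lambda_a^q\Big)
=(1-z)\,\zeta(q,z).
$$
By Theorem \ref{cont} and (F1) the determinants are holomorphic on
$\C\times(\C\setminus[1,\infty))$, and they equal $1$ at $z=0$. This proves (i).

For $z=1$ we have shown (\ref{selberg}) when $\xi>1$. By Proposition \ref{zone}
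its right side is holomorphic for $\xi>0$, $q\ne\frac12$. The behaviour at
$q=\frac12$ is given by Proposition \ref{pole} below.
\end{proof}

\begin{remark}\label{weight}
Formula (4.1) of \cite{BI} has $z^n$ where (\ref{defZ}) has $z^{|a|}$. The two
definitions coincide at $z=1$, but (\ref{selberg}) cannot hold with $z^n$. Indeed,
its right side is $1+O(z^2)$, whereas for real $q>1$ the function with weight $z^n$
has a negative derivative at $z=0$. The weight $z^{|a|}$ is the one that
(\ref{selberg}) forces, and it is the one used in \cite[Section 5]{BI}. By
(\ref{trace}) and (F1), the function with weight $z^n$ is $\det(1-z\QQ_{q,1}^2)$
for $\xi>\frac12$. By Proposition \ref{zone} it is therefore entire in $z$ and
analytic in $q$ for $\xi>0$, $q\neq\frac12$.
\end{remark}

\subsection{The pole at $q=\frac12$}

Let $v_q(x):=1-(x+1)^{-2q}$, a translate of the solution $1-x^{-2q}$ of the Lewis
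equation \cite{LeZa}. Then $v_q\in X$ and $v_q(0)=0$. Since
$T_{q,n}v_q=(x+n)^{-2q}-(x+n+1)^{-2q}$, the series for $S_qv_q$ telescopes, and
\begin{equation}\label{tele}
(1+S_q)\,v_q=\one\qquad(\xi>0).
\end{equation}
Write $S=S_{1/2}$ and $v=v_{1/2}=x/(x+1)$. Termwise differentiation gives
\begin{equation}\label{deriv}
-(Sg)'(x)=\sum_{n\ge1}u_n^2\,\big(g(u_n)+u_n\,g'(u_n)\big),\qquad
u_n=\frac1{x+n}.
\end{equation}

\begin{lemma}\label{sign}
Let $g\in X$ be real on $[0,1]$ with $g(0)=0$, and suppose that $g$ is not a
multiple of $v$. Then $(g+Sg)'$ takes both signs on $[0,1]$, and $g-Sg$ is not
constant.
\end{lemma}

\begin{proof}
Let $\alpha$ and $\beta$ be the minimum and the maximum of $g'/v'$ on $[0,1]$,
attained at $x_-$ and $x_+$. Each of the functions $h=g-\alpha v$ and
$h=\beta v-g$ vanishes at $0$, is nondecreasing on $[0,1]$, and is not identically
zero. Being analytic, it is positive on $(0,1]$, so $-(Sh)'>0$ on $[0,1]$ by
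(\ref{deriv}). Since $-(Sv)'=v'$ by (\ref{tele}), this says that
$$
\alpha\,v'<-(Sg)'<\beta\,v'\qquad\text{on }[0,1].
$$
Hence $(g+Sg)'$ is negative at $x_-$ and positive at $x_+$. Likewise $(g-Sg)'/v'$
is less than $\alpha+\beta$ at $x_-$ and greater than $\alpha+\beta$ at $x_+$, so
it does not vanish identically.
\end{proof}

\begin{proposition}\label{pole}
At $q=\frac12$ the function $\det(1-\QQ_{q,1})$ has a simple pole, and
$\det(1+\QQ_{q,1})$ is holomorphic and nonzero.
\end{proposition}

\begin{proof}
Put $R_qg:=g(0)v_q$. This operator has rank one and trace $v_q(0)=0$. For
$q\ne\frac12$, (\ref{split}) and (\ref{tele}) give
\begin{gather*}
(1-\QQ_{q,1})\big(1+(2q-2)R\big)=(1-S_q)\big(1+(2q-2)R\big)-R=:U_q,\\
1+\QQ_{q,1}=(1+S_q)\Big(1+\frac{R_q}{2q-1}\Big).
\end{gather*}
By (F2),
$$
(2q-1)\det(1-\QQ_{q,1})=\det U_q,\qquad \det(1+\QQ_{q,1})=\det(1+S_q),
$$
and the right sides are holomorphic for $\xi>0$. By (F3) it remains to show that
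$U_{1/2}$ and $1+S$ are injective. Both commute with
$f(x)\mapsto\overline{f(\bar x)}$, so it suffices to consider $f\in X$ real on
$[0,1]$. Write $f=c\one+g$ with $g(0)=0$.

If $U_{1/2}f=0$, then $g-Sg=c\one$, so $g$ is a multiple of $v$ by Lemma
\ref{sign}. But $v-Sv=2v-\one$ is not constant. Hence $g=0$ and $c=0$.

If $(1+S)f=0$, then $(g+Sg)'=c\sum_nu_n^2$ by (\ref{deriv}). This does not take
both signs, so $g=bv$ for some $b$ by Lemma \ref{sign}. Then $g+Sg=b\one$ has zero
derivative, which gives $c=0$. Finally $0=(1+S)f=b\one$ gives $b=0$.
\end{proof}

\noindent
This completes the proof of Theorem \ref{main}. It also shows that the pole belongs
to only one of the two factors in (\ref{selberg}), although
\cite[Corollary 4.5]{BI} attributes a pole to both.

\end{document}
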